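# A short proof of the Carderi–Le Maître theorem on Polish full groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carderi and Le Maître proved that the orbit full group of a Borel action of a Polish group is Polish, and that an ergodic full group has at most one Polish group topology. We give a short proof of both statements, including the comparison with the weak and uniform topologies. It does not use the Becker–Kechris topological realization theorem, Kallman's analytic-set argument, the Kittrell–Tsankov automatic continuity theorem, or Ryzhikov's three involutions theorem. The uniqueness proof also applies to non-ergodic actions with infinite orbits and to ergodic non-singular full groups.

## 1. The theorem

Let $(X,\mu)$ be a standard Borel space with an atomless probability measure. Let $\mathrm{Aut}=\mathrm{Aut}(X,\mu)$ be its group of invertible measure-preserving maps, modulo null sets. In the *weak topology*, $T_n\to T$ means that $\mu(T_nA\triangle TA)\to0$ for every Borel set $A$. The finer *uniform topology* is given by the metric $d_u(S,T)=\mu\{x:Sx\ne Tx\}$.

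A subgroup $H\le \mathrm{Aut}$ is *full* if it contains every $S\in\mathrm{Aut}$ for which there is a countable $\Lambda\subseteq H$ with $Sx\in\Lambda x$ almost everywhere. It is *ergodic* if it fixes only $\emptyset$ and $X$ in the measure algebra. A measure-preserving action is ergodic if its image in $\mathrm{Aut}$ is.

For a separable metric space $(Y,d)$ with $d\le1$, let $L^0(Y)$ be the space of measurable maps $X\to Y$ modulo null sets. Convergence in measure is given by the metric
$$D(f,h)=\int_X d(f(x),h(x))\,d\mu(x).$$

Let a Polish group $G$ act on $X$ in a Borel way. Its *orbit full group* is the full group
$$[\mathcal R_G]=\{T\in\mathrm{Aut}: Tx\in Gx\text{ for almost every }x\}.$$
Requiring this for every $x$ gives the same group, since $T$ can be redefined as the identity on an invariant null set. For $f\in L^0(G)$ put $T_f(x)=f(x)x$, and let
$$\Gamma=\{f\in L^0(G):T_f\in\mathrm{Aut}\}.$$
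The map $\Phi:f\mapsto T_f$ sends $\Gamma$ onto $[\mathcal R_G]$, as we check below. The *topology of convergence in measure* on $[\mathcal R_G]$ is the resulting quotient topology.

The following is Theorem 1 of [CLM], in the stronger form given there as Theorems 3.17 and 4.7.

**Theorem (Carderi–Le Maître).**

1. *For every Borel action of a Polish group $G$ on $X$, not necessarily preserving $\mu$, the group $[\mathcal R_G]$ is Polish for the topology of convergence in measure. This topology is finer than the weak topology and coarser than the uniform topology. If the action preserves $\mu$ and is essentially free, then $G\to[\mathcal R_G]$ is an embedding of topological groups.*

2. *An ergodic full group has at most one Polish group topology. Such a topology is finer than the weak topology and coarser than the uniform topology. In particular, if the action in (1) is measure-preserving and ergodic, then $[\mathcal R_G]$ has exactly one Polish group topology.*

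## 2. Earlier proofs and what is new

The simplest proof I know is that of [CLM]. Hoareau's extension to infinite measures [Ho] follows the same scheme, using continuous models, a $G_\delta$ embedding and automatic continuity. Le Maître [LM] gives a concise account of Kallman's argument, on which uniqueness rests. The realization theorem of [BK] has been refined and reproved by Hjorth [Hj] and Chen [Ch].

The proof below simplifies each of the four steps of [CLM].

| Step | In [CLM] | Here |
|---|---|---|
| Topologize $X$ | The Becker–Kechris theorem gives a Polish topology making the action continuous. | One explicit formula makes the orbit maps continuous. Completeness is not needed. |
| $\Gamma$ is Polish | $\mathrm{Aut}$ is shown to act continuously on $L^0$ and to embed in $L^0(X)$. The $G_\delta$ criterion is applied twice. | $\Gamma$ is the group of units of a monoid that is closed in $L^0(G)$. |
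| A Polish topology is finer than the weak one | Kallman's argument [Ka] computes centralizers, then uses transitivity on sets of equal measure to show that weak neighbourhoods are analytic. | The inclusion into $\mathrm{Aut}$ has closed graph, by a one-paragraph argument. |
| It is coarser than the uniform one | The automatic continuity proof of [KT] is adapted, using [Ry]. General orbit full groups use a formula for the quotient metric. | The closed graph theorem is applied to a separable subgroup. |

To my knowledge, the two closed graph arguments are new in this setting, as is the observation that no Polish model of the action is needed.

Several ideas are borrowed. The group $\Gamma$ and the passage to its quotient come from [CLM]. Lemma 1, proved in full below, is not a new statement. Its proof combines the coding behind the universal space of [BK, §2.6] with Hjorth's distance functions [Hj, §1]. Detecting disjoint supports by commutation is Kallman's idea. Treating a group of units through pairs $(f,f^{-1})$ is a standard device.

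## 3. Textbook facts

We use the following measure theory.

- A sequence converges to $f$ in measure if and only if every subsequence has a further subsequence converging to $f$ almost everywhere. If $Y$ is Polish, so is $L^0(Y)$ [Mo].
- Lusin's theorem: a measurable map from a Borel subset of a Polish space, equipped with a probability measure, to a separable metric space is continuous on compact sets of measure arbitrarily close to $1$.
- $\mathrm{Aut}$ is a Polish group in the weak topology, and $d_u$ is complete and bi-invariant [K2, §1].

We also use five general facts.

**(F1)** A Borel injection between standard Borel spaces is a Borel isomorphism onto a Borel set [K1, 15.2].

**(F2)** If $Y$ is Polish, $U\subseteq Y$ is open and $E\subseteq X\times Y$ is Borel, then the set of $x$ whose section $E_x$ is non-meagre in $U$ is Borel [K1, 16.1]. This is the category analogue of the measurability part of Fubini's theorem.

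**(F3)** If $Y$ is Polish and a Borel set $E\subseteq X\times Y$ has almost all sections $E_x$ non-empty, then some $f\in L^0(Y)$ satisfies $f(x)\in E_x$ almost everywhere [K1, 18.1, 21.10].

**(F4)** A Polish group has a compatible right-invariant metric bounded by $1$. Its quotient by a closed normal subgroup is Polish [BK, §§1.1–1.2].

**(F5)** A homomorphism between Polish groups with closed graph is continuous. Indeed, it is Borel by (F1) applied to the projection of the graph onto the domain, and Borel homomorphisms between Polish groups are continuous [K1, 9.10].

All of these except (F2) also enter the proof in [CLM].

Fix a countable family $\mathcal A$ of Borel subsets of $X$ such that, whenever $x\ne y$, some $A\in\mathcal A$ contains $x$ but not $y$. Fix a metric $d$ on $G$ as in (F4).

## 4. Existence

**Lemma 1.** *There is a Borel injection $j:X\to[0,1]^{\mathbb N}$ such that $g\mapsto j(gx)$ is continuous for every $x\in X$.*

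*Proof.* For $A\in\mathcal A$ and $x\in X$, put $A_x=\{g\in G:gx\in A\}$. Let $O_A(x)$ be the union of all open subsets of $G$ in which $A_x$ is comeagre. The coordinates of $j$ are the functions
$$j_{A,q}(x)=d\bigl(q,O_A(x)\bigr),$$
where $A\in\mathcal A$, the point $q$ ranges over a countable dense subset of $G$, and $d(q,\emptyset)=1$.

For $0<r\le1$, we have $j_{A,q}(x)<r$ exactly when the Borel set $A_x$ is non-meagre in the open ball of radius $r$ about $q$. So $j$ is Borel by (F2).

Since $A_{gx}=A_xg^{-1}$, right invariance gives $j_{A,q}(gx)=d(qg,O_A(x))$. This is continuous in $g$.

If $x\neq y$, the countably many Borel sets $A_x\setminus A_y$ cover $G$. By Baire's theorem, one of them is comeagre in a non-empty open set $U$. Then $U\subseteq O_A(x)$ and $U\cap O_A(y)=\emptyset$. Taking $q\in U$ gives $j_{A,q}(x)=0<j_{A,q}(y)$. ∎

By (F1), we may identify $X$ with the Borel set $j(X)$. Give it a metric $\delta\le 1$ inherited from the Hilbert cube. Lemma 1 and the subsequence criterion give
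$$f_n\to f\text{ in }L^0(G)\quad\Longrightarrow\quad T_{f_n}\to T_f\text{ in }L^0(X).\tag{$\dagger$}$$

**Lemma 2.** *Suppose that $T_n\to T$ in $L^0(X)$, where each $T_n$ preserves $\mu$ but need not be invertible. Then $T$ preserves $\mu$, and $f_n\circ T_n\to f\circ T$ whenever $f_n\to f$ in some $L^0(Y)$.*

*Proof.* For bounded continuous $\varphi:X\to\mathbb R$ we have $\int\varphi\circ T=\lim\int\varphi\circ T_n=\int\varphi$. So $T$ preserves $\mu$.

Let $\varepsilon>0$. Lusin's theorem gives a compact $K\subseteq X$ with $\mu(K)>1-\varepsilon$ on which $f$ is uniformly continuous. Choose $\eta>0$ so that $f$ sends $\eta$-close points of $K$ to $\varepsilon$-close points. Both $T_nx$ and $Tx$ lie in $K$ for all $x$ outside a set of measure at most $2\varepsilon$. Hence
$$D(f_n\circ T_n,f\circ T)\le D(f_n,f)+3\varepsilon+\mu\{x:\delta(T_nx,Tx)\ge\eta\},$$
and the right side tends to $3\varepsilon$. ∎

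**Proposition 3.** *The topology of convergence in measure is a Polish group topology on $[\mathcal R_G]$, finer than the weak topology. If the action is measure-preserving and essentially free, then $G$ embeds in $[\mathcal R_G]$.*

*Proof.* Let $M=\{f\in L^0(G):T_f\text{ preserves }\mu\}$, with the operation
$$(f*h)(x)=f(T_hx)\,h(x).$$
We have $T_{f*h}=T_fT_h$, and $M$ is a monoid whose identity $e$ is the constant map $1_G$. By $(\dagger)$ and Lemma 2, $M$ is closed in $L^0(G)$ and $*$ is continuous. Since $d$ is right-invariant, $D(f*k,h*k)=D(f,h)$ for $f,h,k\in M$.

The group of units of $M$ is $\Gamma$. Indeed, if $f$ is a unit then $T_f$ is invertible modulo null sets. Conversely, each $f\in\Gamma$ has the inverse $\bar f(x)=f(T_f^{-1}x)^{-1}$. Inversion is continuous, because $f_n\to f$ in $\Gamma$ implies
$$D(\bar f_n,\bar f)=D(e,\bar f*f_n)\to0.$$
Thus $f\mapsto(f,\bar f)$ is a homeomorphism of $\Gamma$ onto the closed set
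$$\{(f,h)\in M^2:f*h=h*f=e\}.$$
So $\Gamma$ is a Polish group.

The homomorphism $\Phi:\Gamma\to\mathrm{Aut}$ is weakly continuous: if $f_n\to e$, then Lemma 2 applied to the indicator of a Borel set $A$ gives $\mu(T_{f_n}A\triangle A)=\mu(A\triangle T_{f_n}^{-1}A)\to0$. Its image is $[\mathcal R_G]$, by (F3) applied to $\{(x,g):gx=Tx\}$ for $T\in[\mathcal R_G]$. By (F4), $[\mathcal R_G]=\Gamma/\ker\Phi$ is a Polish group, and its inclusion in $\mathrm{Aut}$ is continuous.

If the action preserves $\mu$, the constant maps form a subgroup of $\Gamma$ isometrically isomorphic to $G$. If it is also essentially free, then $\ker\Phi$ is trivial. This gives the embedding. ∎

## 5. Uniqueness and comparison of topologies

A transformation is *supported in* $B$ if it fixes almost every point outside $B$. Transformations supported in disjoint sets commute. Call $H\le\mathrm{Aut}$ *locally moving* if every non-null Borel set supports a non-identity element of $H$. We need three elementary observations.

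**(a)** *If $S\in\mathrm{Aut}$ moves every point of a non-null Borel set $E$, then $SC\cap C=\emptyset$ for some non-null $C\subseteq E$.* The sets $(E\cap A)\setminus S^{-1}A$, for $A\in\mathcal A$, cover $E$. Take a non-null one.

**(b)** *If $H$ is locally moving, every non-null $B$ supports two non-commuting elements of $H$.* Take $U\ne\mathrm{id}$ supported in $B$, a non-null $C\subseteq B$ with $UC\cap C=\emptyset$, and $V\ne\mathrm{id}$ supported in $C$. Then $UVU^{-1}$ is supported in $UC$, so it differs from $V$.

**(c)** *An ergodic full group $H$ is locally moving.* Split a non-null set $B$ into non-null sets $B_1$ and $B_2$. The supremum of $\{TB_1:T\in H\}$ in the measure algebra is invariant, so it is $X$. Hence $C=B_1\cap T^{-1}B_2$ is non-null for some $T\in H$. The involution equal to $T$ on $C$, to $T^{-1}$ on $TC$, and to the identity elsewhere belongs to $H$ and is supported in $B$.

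**Proposition 4.** *Every Polish group topology $\tau$ on a locally moving group $H\le\mathrm{Aut}$ is finer than the weak topology.*

*Proof.* By (F5), it suffices to show that the inclusion $(H,\tau)\to\mathrm{Aut}$ has closed graph. After translating, this means that if $T_n\to\mathrm{id}$ in $\tau$ and $T_n\to S$ weakly, then $S=\mathrm{id}$.

Suppose $S\ne\mathrm{id}$. By (a), there is a non-null $A$ with $SA\cap A=\emptyset$, so $\mu(T_nA\cap A)\to0$. Pass to a subsequence with $\sum_n\mu(T_nA\cap A)<\mu(A)$. Then
$$B=A\setminus\bigcup_nT_nA$$
is non-null and disjoint from every $T_nB$. By (b), $B$ supports non-commuting elements $U,V\in H$. Each $T_nUT_n^{-1}$ is supported in $T_nB$, so it commutes with $V$. But $T_nUT_n^{-1}\to U$ in $\tau$, so $U$ commutes with $V$, a contradiction. ∎

**Proof of the Theorem.** We use the following consequence of (F5).

> $(\ddagger)$ If groups $K\le H\le\mathrm{Aut}$ each carry a Polish group topology finer than the weak topology, then the inclusion $K\to H$ is continuous.

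Indeed, its graph is closed, being the preimage of the diagonal under the continuous map $K\times H\to\mathrm{Aut}\times\mathrm{Aut}$.

*Uniqueness.* Let $H$ be an ergodic full group. By (c) and Proposition 4, every Polish group topology on $H$ is finer than the weak topology. Any two of them coincide, by $(\ddagger)$ with $K=H$. This applies to $[\mathcal R_G]$ when the action is measure-preserving and ergodic, since $[\mathcal R_G]$ then contains the image of $G$.

*Comparison with the uniform topology.* Let $H$ be any full group with a Polish group topology $\tau$ finer than the weak topology. This covers both parts of the Theorem. Suppose that $T_n\in H$ and $d_u(T_n,\mathrm{id})\to0$. Let $\Lambda$ be the countable group generated by the $T_n$, and let $K$ be its $d_u$-closure in $\mathrm{Aut}$. Then $(K,d_u)$ is a Polish group. For $S\in K$,
$$\mu\{x:Sx\notin\Lambda x\}\le\inf_{\lambda\in\Lambda}d_u(S,\lambda)=0,$$
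so $K\le H$ by fullness. By $(\ddagger)$, $T_n\to\mathrm{id}$ in $\tau$. Thus $\tau$ is coarser than the uniform topology.

The remaining assertions are Proposition 3. ∎

## 6. By-products

Nothing in this section is needed for the Theorem. Ergodicity was used only in (c), so the proof shows that *every locally moving subgroup of $\mathrm{Aut}$ has at most one Polish group topology*, whether or not it is full or ergodic.

**Corollary 5.** *If the action preserves $\mu$ and almost every orbit is infinite, then $[\mathcal R_G]$ has exactly one Polish group topology.*

*Proof.* Let $\lambda_1,\lambda_2,\dots$ enumerate a countable dense subgroup $\Lambda\le G$. By Lemma 1, $\Lambda x$ is dense in $Gx$, so it is infinite almost everywhere.

Suppose a non-null set $B$ supports no non-identity element of $[\mathcal R_G]$. For each $\lambda\in\Lambda$, the set $\{x\in B:\lambda x\in B,\ \lambda x\ne x\}$ is null, since otherwise (a) would give an involution as in (c). After removing a null set, $B$ therefore meets each $\Lambda$-orbit at most once. Put $B_i=\{x\in B:\lambda_ix\ne\lambda_kx\text{ for all }k<i\}$. The sets $\lambda_iB_i$ are disjoint, so
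$$\infty=\int_B|\Lambda x|\,d\mu=\sum_i\mu(B_i)=\sum_i\mu(\lambda_iB_i)\le1.$$
This contradiction shows that $[\mathcal R_G]$ is locally moving. ∎

The corollary also covers the weaker meaning of ergodicity, in which only strictly invariant Borel sets must be null or conull. Indeed, the points with finite orbit form an invariant Borel set, on which $Gx=\Lambda x$. If it were conull, the invariant function $x\mapsto\min\Lambda x$, defined through a Borel identification of $X$ with $[0,1]$, would be almost everywhere constant. Then $\mu$ would be carried by a finite set, which is impossible.

Some hypothesis on the action is necessary. For a free measure-preserving action of $\mathbb Z/2$, the orbit full group is the measure algebra of a fundamental domain under symmetric difference, which is connected. As an $\mathbb F_2$-vector space of cardinality $2^{\aleph_0}$, it is abstractly isomorphic to the totally disconnected Polish group $(\mathbb Z/2)^{\mathbb N}$.

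Finally, let $\mathrm{Aut}^*$ be the group of non-singular transformations of $(X,\mu)$. It is Polish in its weak topology, and $T_n\to S$ there implies $\mu(T_nA\triangle SA)\to0$ for every Borel $A$ (see [LM, §3.1]). So (a)–(c), Proposition 4 and $(\ddagger)$ hold word for word in $\mathrm{Aut}^*$, and give the following.

**Corollary 6.** *Every locally moving subgroup of $\mathrm{Aut}^*$, and in particular every ergodic non-singular full group, has at most one Polish group topology.*

This contains Le Maître's uniqueness theorem for $\mathrm{Aut}^*$ [LM], whose proof used automatic continuity of $\mathrm{Aut}$. It also contains Hoareau's uniqueness theorem for ergodic full groups preserving an infinite measure [Ho].
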